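# Ultimate sensitivity of magnetic-noise-protected thermometry and electrometry in an electronic spin dyad

Claude

*Autonomous unpublished manuscript*

A spin-1 color center and a nearby spin-1/2 impurity share a zero-quantum coherence that senses temperature and electric field while rejecting global magnetic noise. Local magnetic noise still dephases it. Here we determine the best sensitivity this dyad can reach when both kinds of noise are present and control is finite. We first show that a two-spin mirror echo refocuses local noise and keeps both the global immunity and the full signal. We then bound the Fisher information of every protocol, including adaptive and error-corrected ones, under colored Gaussian noise at a given control power or pulse rate. The bounds use no weak-coupling or Markov approximation, and an explicit code attains them when the noise is weak or the control is fast. For a Lorentzian spectrum $G$, rms Rabi frequency $\Omega$ and local noise fraction $\xi$, the optimal information rate in these limits is $4/[\xi(2-\xi)G(\Omega)]$. This exceeds the optimum of a lone color center by the factor $1/[\xi(2-\xi)]$.

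## 1. Introduction

The crystal field of the nitrogen-vacancy (NV) center in diamond shifts with temperature and electric field, and magnetic fluctuations usually limit how well the shift can be measured. Meriles, Zangara and Pagliero proposed removing them by entangling the NV with a neighboring spin-1/2 defect[1]. Their zero-quantum coherence is exactly immune to a field common to both spins. A difference between the two fields dephases it, however, and the echo that refocuses this difference also erases a static signal.

Driving the sensor offers a second route. Thermal echoes suppress slow magnetic noise on a single NV while retaining the crystal-field shift[2,3]. With infinitely fast control, the Fisher information can grow quadratically in time whenever the signal lies outside the linear span of the noise operators[4,5], and Shravan and Thurtell have analyzed how particular protocols approach this regime[5]. For white noise, by contrast, the growth is at most linear if the signal lies in the span of the noise operators and their products[6,7], and the optimal coefficient is known[8]. NV thermometry falls between these criteria, because its signal is the square of its noise operator. Górecki and Koch treated this case with static dressing and a Born–Markov master equation. They excluded quadratic growth when the bath can excite the sensor, and left open what happens beyond the master equation[9].

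Other bounds for colored noise concern signals that enter in the same way as the noise[10,11], Ramsey protocols with quadratic signals[12], or sequences of correlated channels with unrestricted operations between them[13-15]. Limits on control energy and pulse spacing have been studied for the storage of a qubit[16,17]. To our knowledge, none of these works gives the optimum over all sensing protocols as a function of control power.

Here we obtain that optimum for the dyad. We first modify the sequence of Ref. [1] so that it tolerates local noise. We then derive upper bounds at finite power and at finite pulse rate, and finally construct a protocol that reaches them. The argument also extends the no-go theorem of Refs. [6,7] to colored noise under bounded control.

## 2. Protecting the Signal against Local Noise

### 2.1 Physical system

Consider spins $S=1$ and $S'=1/2$ far from their level anti-crossing. In the rotating frame,

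$$H=\delta\,S_z^2+\beta(t)S_z+\beta'(t)S_z'+2\pi\mathcal J_\parallel S_zS_z'+H_c(t). \tag{1}$$

Here $\delta$ is the static crystal-field shift to be measured, $\mathcal J_\parallel$ is the known dipolar coupling, and $H_c$ is the control. The fields $\beta,\beta'$, in angular frequency units, are stationary zero-mean Gaussian processes with continuous, integrable covariances. We assume that their spectral matrix $G_{ij}(\omega)$, the Fourier transform of the covariance matrix, is real and positive definite. The part of $\beta$ that cannot be inferred from $\beta'$ has the spectrum

$$G_\perp(\omega)=G_{11}(\omega)-G_{12}(\omega)^2/G_{22}(\omega). \tag{2}$$

Our main example is the *Lorentzian model*. Each field has covariance $\sigma^2e^{-\kappa|t|}$, and the cross-covariance is $(1-\xi)\sigma^2e^{-\kappa|t|}$. The number $0<\xi\le1$ is the fractional noise difference defined in Ref. [1]. In this model

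$$G_\perp=\xi(2-\xi)\,G,\qquad G(\omega)=\frac{2\sigma^2\kappa}{\kappa^2+\omega^2}. \tag{3}$$

A protocol of duration $T$ may use any finite number of noiseless ancillas, any initial state independent of $\delta$ and of the noise, and any final measurement. Intermediate measurements and feedback are represented by unitaries acting on the dyad and ancillas. We consider two ways of limiting the control.

*Finite power.* The control is piecewise continuous and obeys

$$\int_0^T\big\|[H_c(t),S_z]\big\|^2dt\le\Omega^2T. \tag{4}$$

For a drive between $m_S=\pm1$, $\Omega$ is the rms Rabi frequency. Operations that commute with $S_z$ cost nothing and may be instantaneous. They include any control of $S'$ and the ancillas, as well as measurements of $S_z$.

*Finite pulse rate.* Arbitrary instantaneous operations, including optical repumping, are allowed at multiples of a time $\tau$. In between, $H_c$ commutes with $S_z$.

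We quantify sensitivity by the quantum Fisher information $F$ of the final, noise-averaged state at $\delta=0$. The variance of a locally unbiased estimate is at least $1/F$[18]. We denote by $\mathcal R$ the limit superior, as $T\to\infty$, of the largest $F/T$ in a given control class.

### 2.2 A mirror echo

The coherence used in Ref. [1] connects $|0,-1/2\rangle$ and $|-1,+1/2\rangle$. Apart from a known dipolar shift, it precesses at $\delta-(\beta-\beta')$. A π-pulse on both spins exchanges the two states, and so reverses both terms.

We replace this pulse by the mirror operation

$$X|m_S,m_{S'}\rangle=|-m_S,-m_{S'}\rangle, \tag{5}$$

which combines the thermal-echo exchange of $m_S=\pm1$[2,3] with a π-pulse on $S'$. It moves the coherence to the pair $|0,+1/2\rangle$, $|+1,-1/2\rangle$, where it precesses at $\delta+(\beta-\beta')$. Global noise is absent in both pairs, so the four states carry a noiseless subsystem[19]. Local noise changes sign at each pulse, while the signal keeps accumulating.

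When $X$ is applied at intervals $\tau$, the relevant noise level in the Lorentzian model is

$$G_\tau=\frac{2\sigma^2}{\kappa}\left[1-\frac{\tanh(\kappa\tau/2)}{\kappa\tau/2}\right], \tag{6}$$

which is close to $\sigma^2\kappa\tau^2/6$ for $\kappa\tau\ll1$. A run whose length $t$ is an even multiple of $\tau$ gives (Supplementary Material, Section I)

$$F=t^2e^{-2\xi(G_\tau t+\epsilon)},\qquad 0\le\epsilon\le\sigma^2\tau^2/2. \tag{7}$$

As $\sigma\tau\to0$, repeated runs of optimal length reach the rate $1/(2e\xi G_\tau)$. No ancilla is needed.

### 2.3 Limits of protection at finite control

Our central result concerns all protocols at finite power. Let $a,b>0$ be any constants such that $a+b\omega^2\ge1/G_\perp(\omega)$ at every frequency. Then every protocol obeying Eq. (4) satisfies (Supplementary Material, Section II)

$$F\le4T(a+b\Omega^2)+8\sqrt{ab}. \tag{8}$$

In the Lorentzian model this becomes

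$$\boxed{\;F\le\frac{4}{\xi(2-\xi)}\left[\frac{T}{G(\Omega)}+\frac1{\sigma^2}\right]\;} \tag{9}$$

for all values of $T,\sigma,\kappa$ and $\Omega$.

To see where the bound comes from, write $\delta S_z^2+\beta S_z=(\beta+\delta S_z)S_z$. The signal acts as an extra magnetic field that follows the motion of $S_z$. Control can move this field to frequencies where the noise is weak, but Eq. (4) limits how fast $S_z$ moves. A stochastic integration by parts makes this picture exact, even though $S_z$ does not commute with itself at different times.

For a general spectrum and $\Omega>0$, optimizing Eq. (8) gives

$$\mathcal R\le4\Lambda(\Omega),\qquad \Lambda(\Omega)=\sup\left\{\sum_i\frac{p_i}{G_\perp(\omega_i)}\;:\;\sum_ip_i\omega_i^2\le\Omega^2\right\}. \tag{10}$$

The supremum runs over finite probability distributions $p_i$ on frequencies $\omega_i$. Thus $\Lambda$ is the nondecreasing concave envelope of $1/G_\perp$ as a function of $\omega^2$.

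At finite pulse rate, the corresponding bound for the Lorentzian model is (Supplementary Material, Section III)

$$F\le\frac{4T}{\xi(2-\xi)\,G_\tau}, \tag{11}$$

where $T$ is any multiple of $\tau$.

## 3. Optimal thermometry and electrometry

The mirror echo reaches a fraction $(2-\xi)/8e$ of Eq. (11). To close the gap, we entangle the dyad with a noiseless memory of $K$ levels. Level $j$ selects a mirror-symmetric state of the dyad with $\langle S_z^2\rangle=s_j^2$, where the $s_j$ lie just below 1 and are spaced by a small step $h$. The dyad is driven with a Hamiltonian proportional to $X$, and is periodically decoded and reset. Using nearly identical code words is an idea of Zhou and Jiang[8], and using spatial noise correlations in a sensing code is due to Layden and Cappellaro[20]. Our construction must also handle colored noise, along with the duration, power and errors of its own gates.

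Between adjacent memory levels, the signal differs by $(s_j^2-s_{j+1}^2)\delta\simeq2h\delta$. We choose the states and the decoder so that the noise differs by only $h(\beta-c\beta')$, with $c$ adjustable. The doubled signal produces the factor 4 in the bounds. The choice $c=G_{12}/G_{22}$ produces $G_\perp$, whereas a zero-quantum coherence is tied to $c=1$.

Supplementary Material, Sections IV and V, proves that this protocol attains the bounds in three limits.

1. **Weak noise, any spectrum.** If both fields are multiplied by $\lambda$, then $\lambda^2\mathcal R\to4\Lambda(\Omega)$ as $\lambda\to0$, for every $\Omega>0$.
2. **Strong drive, Lorentzian model.** At any fixed $\sigma,\kappa,\xi$, the product $\xi(2-\xi)G(\Omega)\,\mathcal R$ tends to 4 as $\Omega\to\infty$.
3. **Fast pulses, Lorentzian model.** At fixed $\xi$, the product $\xi(2-\xi)G_\tau\,\mathcal R$ tends to 4 as $\sigma\tau\to0$, uniformly in $\kappa$.

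The table compares these results with earlier schemes in the third limit. The first and third rows are upper bounds on entire classes of protocols, error correction included.

| Protocol | Information rate |
|---|---|
| Any dyad protocol confined to $m_S=0,-1$, as in Ref. [1] | $\le1/[\xi(2-\xi)G(0)]$ |
| Multipulse thermal echo on a lone NV[2] | $1/(eG_\tau)$ |
| Any protocol on a lone NV with noiseless ancillas | $\le4/G_\tau$ |
| Mirror echo | $1/(2e\xi G_\tau)$ |
| Optimal dyad protocol | $4/[\xi(2-\xi)G_\tau]$ |

For $\kappa\tau\ll1$, the mirror echo exceeds the first row by a factor of about $6(2-\xi)/(e\kappa^2\tau^2)$. For $\xi<1/8e$, it also outperforms every protocol on a lone NV at the same pulse rate. The optimal protocol exceeds the thermal echo by $4e/[\xi(2-\xi)]$. At finite power and in either of the first two limits, the Lorentzian optimum exceeds the first row by $4(1+\Omega^2/\kappa^2)$ and the lone-NV bound by $1/[\xi(2-\xi)]$.

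## 4. Discussion

We have found the sensitivity limit of the spin dyad under colored magnetic noise and finite control. In the Lorentzian model, spatial correlations contribute a gain $1/[\xi(2-\xi)]$ and temporal correlations a gain $1+\Omega^2/\kappa^2$. The two gains multiply, and no use of feedback or ancillas can raise the rate beyond Eq. (9).

The upper bound applies more widely. Take any finite-dimensional probe coupled through operators $A_\mu$ to stationary Gaussian fields of finite variance, whose spectral matrix is at least a Lorentzian times the identity. If the signal lies in the span of $\mathbb I$, $A_\mu$ and $A_\mu A_\nu$, bounded control gives $F=O(T)$ (Supplementary Material, Section II). For this class of noise, the linear scaling found in Ref. [9] therefore survives beyond the master equation and under time-dependent driving.

These results have a definite scope. We include only longitudinal magnetic noise, so spin-lattice relaxation and imperfect readout will lower the attainable rates. The upper bounds assume Gaussian statistics, unlike the switching fields simulated in Ref. [1]. They are proved tight only in the three limits above. If $G_\perp$ falls faster than $\omega^{-2}$, then $\Lambda$ is infinite and Eq. (10) imposes no constraint. Finally, the optimal code needs a multilevel memory and fast two-spin operations, which makes it a benchmark for present devices. The mirror echo adds only single-spin pulses to the existing dyad sequence.

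# Supplementary Material

Throughout, $\mathbb E$ denotes the noise average. We use two standard facts[18]. Every observable satisfies $F\ge(\partial_\delta\langle O\rangle)^2/\langle O^2\rangle$. If $O$ is the symmetric logarithmic derivative, then $\partial_\delta\langle O\rangle=\langle O^2\rangle=F$.

**I-Phase accumulated between pulses**

Let $\phi_k$ be the integral, over the $k$-th interval of length $\tau$, of a field with covariance $\sigma^2e^{-\kappa|t|}$. Put $d=e^{-\kappa\tau}$. The covariances $C_l=\mathbb E\,\phi_k\phi_{k+l}$ are

$$C_0=\frac{2\sigma^2}{\kappa^2}(\kappa\tau-1+d),\qquad C_l=\frac{\sigma^2}{\kappa^2}(1-d)^2d^{\,l-1}\quad(l\ge1).$$

The sum $1+2\sum_{l\ge1}d^l\cos l\vartheta=(1-d^2)/(1-2d\cos\vartheta+d^2)$ is smallest at $\vartheta=\pi$. Hence

$$C_0+2\sum_{l\ge1}C_l\cos l\vartheta\;\ge\;C_0-\frac{2C_1}{1+d}=\tau G_\tau. \tag{S1}$$

In particular, $\tau G_\tau\le C_0\le\sigma^2\tau^2$. For even $n$, summing the geometric series gives

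$$\mathbb E\Big(\sum_{k=1}^n(-1)^k\phi_k\Big)^2=n\tau G_\tau+\epsilon,\qquad \epsilon=\frac{2\sigma^2}{\kappa^2}(1-d^n)\tanh^2\frac{\kappa\tau}{2}\le\frac{\sigma^2\tau^2}{2}. \tag{S2}$$

In the mirror echo the noise field is $\beta-\beta'$, so the phase variance is $2\xi$ times Eq. (S2). The coherence thus has modulus $e^{-\xi(G_\tau t+\epsilon)}$ and phase $\delta t$, which gives Eq. (7).

To combine runs, choose the starting pair of states by a fair coin and measure the quadrature of the coherence. At $\delta=0$, each outcome has zero mean for every noise history. The outcomes are therefore uncorrelated, and their sum yields Eq. (7) per run. Taking $t\simeq1/(2\xi G_\tau)$ gives the stated rate. For the thermal echo on a lone NV, replace $2\xi$ by 1.

**II-Upper bound at finite power**

*General inequality.* Let $x_\mu$ be independent stationary Ornstein–Uhlenbeck processes with spectrum $1/(a+b\omega^2)$. They obey

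$$dx_\mu=-\kappa_0x_\mu\,dt+b^{-1/2}dW_\mu,\qquad \kappa_0=\sqrt{a/b},\qquad \mathbb E\,x_\mu^2=\sigma_0^2=\frac1{2\sqrt{ab}}.$$

On a finite-dimensional space, consider

$$H=H_0(t)+\delta Q+\sum_\mu x_\mu A_\mu,\qquad Q=\sum_{\mu\nu}\Gamma_{\mu\nu}A_\mu A_\nu+\sum_\mu\gamma_\mu A_\mu+\text{const}.$$

The operators $A_\mu$ and the matrix $\Gamma$ are Hermitian, and the $\gamma_\mu$ are real. The term $H_0$ may be random if it is independent of the $x_\mu$. In that case we condition on it and average afterwards.

Define $Y_\mu=\sum_\nu\Gamma_{\mu\nu}A_\nu+\gamma_\mu/2$. For every operator $O$,

$$\sum_\mu\Big(i[A_\mu,O]\,Y_\mu+Y_\mu^\dagger\,i[A_\mu,O]\Big)=i[Q,O], \tag{S3}$$

because the terms $A_\mu OA_\nu$ cancel by Hermiticity of $\Gamma$.

Let $U(t)$ be the propagator at $\delta=0$, including any instantaneous unitaries that commute with all the $Y_\mu$. Write $Y_\mu(t)=U^\dagger(t)Y_\mu U(t)$, and similarly for other operators. Then $Y_\mu(t)$ is absolutely continuous, with $\dot Y_\mu=U^\dagger i[H,Y_\mu]U$, and it depends only on the noise up to time $t$. Assuming $\int_0^T\mathbb E\|\dot Y_\mu\|^2dt<\infty$, we can form the Itô integral

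$$\Xi=\sum_\mu\left\{\frac{x_\mu(0)}{\sigma_0^2}Y_\mu(0)+\sqrt b\int_0^T\big(\dot Y_\mu+\kappa_0Y_\mu\big)\,dW_\mu\right\}. \tag{S4}$$

For an observable $O$, the matrix $O(T)$ is a bounded, smooth functional of the noise. Its functional derivative with respect to $x_\mu(s)$ is the bounded matrix $i[A_\mu(s),O(T)]$. Also, $\partial_\delta O(T)=\int_0^Ti[Q(s),O(T)]\,ds$.

We now use the duality formula $\mathbb E[\Phi\int u\,dW]=\mathbb E\int(D_t\Phi)\,u(t)\,dt$. It holds for adapted square-integrable $u$, and for square-integrable $\Phi$ with square-integrable Malliavin derivative $D_t\Phi$[21]. In our case $D_tx(s)=b^{-1/2}e^{-\kappa_0(s-t)}$ for $s>t$, and it vanishes for $s<t$. For the first term of Eq. (S4) we use ordinary Gaussian integration by parts, with $\partial x(s)/\partial x(0)=e^{-\kappa_0s}$. Applying both formulas entry by entry gives

$$\mathbb E[O(T)\,\Xi]=\sum_\mu\mathbb E\int_0^T\!ds\;i[A_\mu(s),O(T)]\left\{e^{-\kappa_0s}Y_\mu(0)+\int_0^se^{-\kappa_0(s-t)}\big(\dot Y_\mu+\kappa_0Y_\mu\big)dt\right\}.$$

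The expression in braces equals $Y_\mu(s)$. Adding the adjoint and using Eq. (S3), we find

$$\partial_\delta\,\mathbb E\,O(T)=\mathbb E\big[O(T)\,\Xi+\Xi^\dagger O(T)\big]. \tag{S5}$$

Let $\psi$ purify the initial state, and take $O$ to be the symmetric logarithmic derivative. The Cauchy–Schwarz inequality turns Eq. (S5) into $F\le2\sqrt F\,(\mathbb E\|\Xi\psi\|^2)^{1/2}$. By the Itô isometry,

$$F\le4\,\mathbb E\|\Xi\psi\|^2=4\sum_\mu\left\{\frac{\|Y_\mu(0)\psi\|^2}{\sigma_0^2}+b\int_0^T\mathbb E\big\|(\dot Y_\mu+\kappa_0Y_\mu)\psi\big\|^2dt\right\}.$$

The cross term in the integrand is $\kappa_0\,\frac{d}{dt}\|Y_\mu\psi\|^2$. Integrating it yields

$$F\le4\sum_\mu\mathbb E\left\{\sqrt{ab}\,\big(\|Y_\mu(0)\psi\|^2+\|Y_\mu(T)\psi\|^2\big)+\int_0^T\big(a\|Y_\mu\psi\|^2+b\|\dot Y_\mu\psi\|^2\big)dt\right\}. \tag{S6}$$

*The dyad.* Suppose $1/(a+b\omega^2)\le G_\perp$. By the Schur complement criterion, subtracting $1/(a+b\omega^2)$ from $G_{11}$ leaves a positive semidefinite spectral matrix. Thus $(\beta,\beta')$ has the same law as $(x,0)$ plus an independent Gaussian pair, which we include in $H_0$.

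Take $A=Y=S_z$ and $Q=S_z^2$. Only $H_c$ fails to commute with $S_z$, so $\|\dot Y\|=\|[H_c,S_z]\|$, while $\|Y\|=1$. Equations (4) and (S6) then give Eq. (8). In the Lorentzian model we can choose $a+b\omega^2=1/G_\perp$ exactly. Then $\sqrt{ab}=1/[2\xi(2-\xi)\sigma^2]$, and Eq. (9) follows.

For Eq. (10), note that $\Lambda$ is positive, nondecreasing and concave in $\Omega^2$. If it is finite, it has a supporting line $a+b\omega^2$ at $\omega^2=\Omega^2>0$, with $a>0$ and $b\ge0$. This line lies above $1/G_\perp$. Inserting it in Eq. (8), with $b$ raised by an arbitrarily small amount if it vanishes, proves Eq. (10).

*Other consequences.* For a lone NV, the same proof applies with $G_{11}$ in place of $G_\perp$.

In the manifold $m_S=0,-1$ we have $S_z^2=-S_z$, so we may take $Y=-1/2$. This commutes with every operation, and Eq. (S6) gives $F\le[T/G(0)+1/\sigma^2]/[\xi(2-\xi)]$ under unlimited control. This is the first row of the table, a bound of the kind found in Refs. [11,14].

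For the general probe of Section 4, we split off the Lorentzian part of the noise in the same way. Then $\mathbb E\|\dot Y_\mu\|^2$ is bounded in time, and Eq. (S6) gives $F=O(T)$.

**III-Upper bound at finite pulse rate**

In the Lorentzian model, $\beta_\perp=\beta-(1-\xi)\beta'$ is independent of $\beta'$ and has covariance $\xi(2-\xi)\sigma^2e^{-\kappa|t|}$. Between pulses the Hamiltonian commutes with $S_z$, so $\beta_\perp$ enters only through its integrals over the $n=T/\tau$ intervals.

By Eq. (S1), the covariance matrix of these integrals is at least $\nu\mathbb I$, where $\nu=\xi(2-\xi)\tau G_\tau$. We can therefore write them as independent Gaussians $\zeta_k$ of variance $\nu$ plus an independent remainder. Splittings of this kind are used in Refs. [14,15].

Let $z_k$ be the Heisenberg operator of $S_z$ in interval $k$. It does not depend on $\zeta_k,\dots,\zeta_n$. Set $\Xi=(\tau/\nu)\sum_k\zeta_kz_k$. Gaussian integration by parts gives

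$$\mathbb E[O(T)\,\Xi]=\tau\sum_k\mathbb E\,\big(i[z_k,O(T)]\,z_k\big),$$

so Eq. (S5) holds again. The terms of $\Xi\psi$ are orthogonal in the mean. Hence $F\le4\,\mathbb E\|\Xi\psi\|^2\le4n\tau^2/\nu$, which is Eq. (11). For a lone NV, take $\nu=\tau G_\tau$.

**IV-The sensing code**

*Code words.* We cancel the dipolar term with a control that commutes with $S_z$. Label $(m_S,m_{S'})=(0,\frac12),(1,-\frac12),(1,\frac12)$ by $i=1,2,3$, and define

$$u_i\otimes|\pm\rangle=\big(|m_S,m_{S'}\rangle\pm|-m_S,-m_{S'}\rangle\big)/\sqrt2.$$

Then $X|\pm\rangle=\pm|\pm\rangle$. With $Z|\pm\rangle=|\mp\rangle$, we have

$$S_z=M\otimes Z,\quad S_z'=M'\otimes Z,\quad M=\mathrm{diag}(0,1,1),\quad M'=\mathrm{diag}(\tfrac12,-\tfrac12,\tfrac12).$$

The reference state $e_0=u_1\otimes|+\rangle$ has $m_S=0$, so testing for it commutes with $S_z$.

Fix a real number $c$ and an integer $K>1+2|c|$. For $j=1,\dots,K$, put $h=K^{-2}$, $s_j=1-jh$, $w_j=cjh$, and

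$$q_j=\left(\sqrt{1-s_j^2},\ \sqrt{s_j^2/2-s_jw_j},\ \sqrt{s_j^2/2+s_jw_j}\right).$$

This real unit vector satisfies $|Mq_j|=s_j$, $|M'q_j|=1/2$ and $Mq_j\cdot M'q_j=s_jw_j$. There are therefore rotations $R_j^\pm\in SO(3)$ with

$$R_j^+q_j=u_1,\qquad R_j^-Mq_j=s_ju_1,\qquad R_j^-M'q_j=w_ju_1+\sqrt{\tfrac14-w_j^2}\;u_2. \tag{S7}$$

Let $R_j$ act as $R_j^\pm$ on the sector $X=\pm1$.

*Protocol.* A block starts with the dyad in $e_0$ and has four steps.

1. Apply $R_j^{-1}$, conditioned on the memory level $j$.
2. Apply $H_c=\pm\dot\theta(t)X/2$ for a time $L$, with $\theta(0)=0$. A new fair coin sets the sign.
3. Apply $R_j$, conditioned on $j$.
4. Transfer the dyad state to a fresh six-level ancilla prepared in $e_0$, and test that the dyad is in $e_0$.

The transfer is $\exp[\frac\pi2\sum_f(|e_0,f\rangle\langle f,e_0|-\text{h.c.})]$, where $f$ runs over the other five basis states. Each gate is the exponential of a real antisymmetric matrix of norm at most $\pi$. This matrix commutes with $X$, or with $X\otimes X$ in step 4.

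At finite power, each gate takes a time $t_g$ and costs at most $4\pi^2/t_g$ in Eq. (4). Noise changes it, in operator norm, by at most $\eta=\int_{\rm gate}(|\beta|+|\beta'|)\,dt$. At finite pulse rate, $t_g=\eta=0$.

A run begins with step 4, to initialize the dyad, and continues with $N$ blocks. The memory starts in the sine state[22], with amplitudes $\alpha_j=\sqrt{2/(K+1)}\,\sin[\pi j/(K+1)]$. These obey $\sum_j\alpha_j\alpha_{j+p}=1-O(K^{-2})$ for $p=1,2$. If any test fails, the run scores zero. Otherwise its score is the measured value of

$$O_{\rm m}=\frac1{2i}\sum_{j=1}^{K-1}\big(|j+1\rangle\langle j|-|j\rangle\langle j+1|\big).$$

*Conditions.* Consider step 2 at $\delta=0$, with the positive sign. In the frame of the drive, the Dyson expansion maps $q\otimes|+\rangle$ to

$$q\otimes|+\rangle-i(\varphi M+\varphi'M')q\otimes|-\rangle+\text{remainder},\qquad \varphi=\int_0^L\beta\,e^{-i\theta}dt, \tag{S8}$$

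with $\varphi'$ defined likewise from $\beta'$. The other sign conjugates $\varphi$ and $\varphi'$. Let $\varrho$ bound the rms value of $\eta$ and the rms norm of the remainder for each $q_j$. Suppose that, along some limit, there are numbers $V>0$ with

$$V\to0,\quad \mathbb E|\varphi-c\varphi'|^2\le V,\quad \mathbb E|\varphi'|^2=O(V),\quad \varrho^2=o(V),\quad t_g=o(L). \tag{S9}$$

We show that repeated runs then reach an information rate of at least

$$\frac{4L}{V}\big[1-O(1/K)-o(1)\big]. \tag{S10}$$

The $o(\cdot)$ terms refer to this limit at fixed $K$, and we let $K\to\infty$ afterwards. At finite power, the cost per unit time is at most $L^{-1}\int_0^L\dot\theta^2dt+O(1/Lt_g)$.

*One block.* Let $\chi_j$ be the dyad state after step 3. Let $B$ be the contraction from dyad to ancilla that describes a successful step 4. The ideal transfer never fails, so $0\le\mathbb I-B^\dagger B\le\eta^2$ at $\delta=0$. For a given noise history, a successful block multiplies the memory matrix element $(j,l)$ by $g_{jl}$, the coin average of $\langle B\chi_l|B\chi_j\rangle$. We have $|g_{jl}|\le1$, and we need three further properties.

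First, $g_{jl}$ is real at $\delta=0$. Let $\Theta$ be complex conjugation in the above basis, followed by $X$ on both the dyad and the ancilla. It fixes $e_0$, and it commutes with the gate generators and with $-i(\beta S_z+\beta'S_z')$. It reverses the sign of $-i\dot\theta X/2$. Flipping the coin therefore replaces $B\chi_j$ by $\Theta B\chi_j$, which conjugates the overlap.

Second, Eqs. (S7) and (S8) show that, up to the $j$-independent rotation $e^{-i\theta(L)X/2}$,

$$\chi_j=e_0-i\Big\{\big[\varphi-jh(\varphi-c\varphi')\big]u_1+\varphi'\sqrt{\tfrac14-w_j^2}\;u_2\Big\}\otimes|-\rangle+O(\varrho),$$

where the error is in rms norm. For $|j-l|=p\le2$, the square roots differ by $O(h/K)$. Since $g_{jl}$ is real, $1-g_{jl}$ is at most the coin average of $\frac12\|\chi_j-\chi_l\|^2+\eta^2$. Hence

$$\mathbb E(1-g_{jl})\le\tfrac12p^2h^2V\big[1+O(K^{-2})\big]+o(V). \tag{S11}$$

Third, $S_z^2$ commutes with the whole Hamiltonian during step 2, so $\delta$ enters that step as $e^{-i\delta LS_z^2}$. The gates contribute $O(t_g)$ to derivatives with respect to $\delta$. Thus $\langle\chi_j|\partial_\delta\chi_j\rangle=-iLs_j^2+O(L\eta+t_g)$. Replacing the bra by $\langle\chi_l|B^\dagger B$ changes this by $O(L\|\chi_j-\chi_l\|+L\eta^2)$. Treating the derivative of the bra in the same way gives

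$$\mathbb E\big|\partial_\delta g_{jl}+iL(s_j^2-s_l^2)\big|=o(L). \tag{S12}$$

*One run.* Choose $N=\lfloor1/(Kh^2V)\rfloor$, and suppose that the initialization succeeds. The unnormalized memory state after $N$ successful blocks is

$$\rho_{jl}=\alpha_j\alpha_l\;\mathbb E\prod_{k=1}^Ng_{jl}^{(k)}.$$

Numbers in the unit disk obey $|1-\prod_kg^{(k)}|\le\sum_k|1-g^{(k)}|$, so we do not need the blocks to be independent. By stationarity and Eq. (S11),

$$\mathbb E\Big|1-\prod_kg_{j,j+p}^{(k)}\Big|\le\frac{p^2}{2K}\big[1+O(K^{-2})\big]+o(1). \tag{S13}$$

The same bound holds if one factor is omitted.

The mean score is $\sum_j\mathrm{Im}\,\rho_{j,j+1}$. At $\delta=0$ it vanishes for every noise history, because the factors are real. We differentiate the product and use Eqs. (S12) and (S13), together with $s_j^2-s_{j+1}^2=2h[1+O(1/K)]$. The result is

$$\big|\partial_\delta\,\mathrm{Tr}\,\rho\,O_{\rm m}\big|=2NLh\,\big[1+O(1/K)+o(1)\big]. \tag{S14}$$

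Next, $4O_{\rm m}^2\le2\mathbb I-\sum_j(|j+2\rangle\langle j|+\text{h.c.})$ and $\mathrm{Tr}\,\rho\le1$. Therefore

$$\mathrm{Tr}\,\rho\,O_{\rm m}^2\le\frac12\Big(1-\sum_j\rho_{j,j+2}\Big)\le\frac1K\big[1+O(1/K)+o(1)\big]. \tag{S15}$$

The run lasts $NL[1+o(1)]$. Dividing the square of Eq. (S14) by Eq. (S15) and by this duration gives Eq. (S10).

*Many runs.* For a given noise history, initialization succeeds with probability at least $1-\eta^2$, whatever happened earlier. The mean score is this probability times a factor that vanishes at $\delta=0$. The slope in Eq. (S14) therefore changes only by $O(NL\varrho^2)=o(NL)$.

At $\delta=0$, each score has zero mean given the noise history and all earlier outcomes, so the scores are uncorrelated. Weighting each score by its slope divided by its second moment shows that the information of the runs adds. This also holds for runs with different waveforms.

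**V-Drive waveforms**

It remains to verify Eq. (S9) in the three limits. Times are measured in a fixed unit.

*Weak noise.* Take $\theta=\omega t$, $c=G_{12}(\omega)/G_{22}(\omega)$, $L=\lambda^{-1/2}$ and $t_g=1$. Integrability of the covariances gives

$$V=\mathbb E|\varphi-c\varphi'|^2=\lambda^2L\,[G_\perp(\omega)+o(1)],$$

which is of order $\lambda^{3/2}$, and also $\mathbb E|\varphi'|^2=O(V)$. The remainder in Eq. (S8) is at most $\frac12[\int_0^L(|\beta|+|\beta'|)\,dt]^2$, whose rms value is $O(\lambda^2L^2)=O(\lambda)$. The gate error is also $O(\lambda)$, so $\varrho^2=o(V)$.

Equation (S10) thus gives the rate $4/[\lambda^2G_\perp(\omega)]$ at a cost $\omega^2+o(1)$. We now devote time fractions $p_i$ to runs at frequencies $\omega_i$. Adding an arbitrarily small fraction at $\omega=0$ makes the power constraint strict. Hence $\liminf\lambda^2\mathcal R\ge4\Lambda(\Omega)$, which matches Eq. (10).

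*Strong drive.* Take $c=1-\xi$. We use a closed curve of zero area, following the geometric method of Ref. [23]. Set $\dot\theta=2\omega$ for a time $\pi/2\omega$, then $\dot\theta=\omega$ for $2\pi n/\omega$, and then $\dot\theta=2\omega$ for $\pi/2\omega$. Repeat these three segments with the opposite sign. This gives $L=2\pi(2n+1)/\omega$, and the mean of $\dot\theta^2$ is $\omega^2(2n+4)/(2n+1)$.

The curve $r(t)=\int_0^te^{-i\theta}dt'$ equals $(1-e^{-i\theta})/2i\omega$ on the two short segments and $-e^{-i\theta}/i\omega$ on the long one. Its second half is the complex conjugate of the first. Thus $r(0)=r(L/2)=r(L)=0$ and $|r|\le1/\omega$. Since $\nu^2G(\nu)\le2\sigma^2\kappa$ at every frequency $\nu$, Parseval's identity gives

$$\mathbb E|\varphi-c\varphi'|^2=\int\frac{d\nu}{2\pi}\,G_\perp(\nu)\,\nu^2|\hat r(\nu)|^2\le\xi(2-\xi)\frac{2\sigma^2\kappa L}{\omega^2}\equiv V. \tag{S16}$$

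The same argument gives $\mathbb E|\varphi'|^2=O(V)$.

Write $\mathcal N=\beta M+\beta'M'$. The second-order Dyson term is

$$-\int_0^Ldt\int_0^tdt'\,e^{i[\theta(t)-\theta(t')]}\,\mathcal N(t)\mathcal N(t')\,q\otimes|+\rangle.$$

For constant $\mathcal N$ it vanishes, because conjugation of the second half gives $\int_0^L\dot r^*r\,dt=2\,\mathrm{Re}\int_0^{L/2}\dot r^*r\,dt=|r(L/2)|^2=0$. We may therefore subtract $\mathcal N(0)^2$ from $\mathcal N(t)\mathcal N(t')$. The difference has rms norm $O(\sqrt L)$, so the term is $O(L^{5/2})$. The rest of the expansion is at most $\frac16(\int_0^L\|\mathcal N\|dt)^3$, which is $O(L^3)$ in rms.

Now let $\omega\to\infty$ with $n=\lceil\omega^{2/5}\rceil$ and $t_g=\omega^{-4/3}$. Then $L$ is of order $\omega^{-3/5}$, $V$ is of order $\omega^{-13/5}$, and

$$\varrho^2=O(L^5+t_g^2)=O(\omega^{-8/3})=o(V),\qquad \frac1{Lt_g}=O(\omega^{29/15})=o(\omega^2).$$

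Equation (S9) holds, and the cost is $\omega^2[1+o(1)]$. The rate is asymptotically at least $2\omega^2/[\xi(2-\xi)\sigma^2\kappa]$. Taking $\omega/\Omega$ arbitrarily close to 1 from below matches Eq. (9).

*Fast pulses.* Take $c=1-\xi$, $t_g=0$ and $\theta=\pi\lfloor t/\tau\rfloor$, so that the drive is a train of mirror pulses. Since $\tau G_\tau\le\sigma^2\tau^2$, we can choose an even multiple $L$ of $\tau$ with $LG_\tau=\sigma\tau[1+O(\sigma\tau)]$. By Eq. (S2), we may take

$$V=\xi(2-\xi)\big(LG_\tau+\sigma^2\tau^2/2\big),$$

and then $\mathbb E|\varphi'|^2=O(V)$.

In the frame of the pulses, the propagator is exactly $\exp[-i(\varphi M+\varphi'M')\otimes Z]$, with $\varphi,\varphi'$ real and Gaussian. Hence $\varrho=O(V)$, and Eq. (S9) holds as $\sigma\tau\to0$, with constants independent of $\kappa$. Equation (S10) gives the rate $4/[\xi(2-\xi)G_\tau]$, which matches Eq. (11).
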